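\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rk}[prop]{Remark}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On link quasimorphisms and the stabiliser of the equator:\\
a proof by shrinking bigons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Serraille and Trifa proved that the combination
$3\mu_{3,\lambda}-2\mu_{2,\lambda}-\mu_{1,1/2}$ of link quasimorphisms is zero
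on every Hamiltonian diffeomorphism of the sphere that preserves the equator.
We give a short proof, valid in the whole range $\lambda\in[1/3,1/2)$, in which
no holomorphic curve is examined. It rests on two basic facts: a link spectral
invariant is Lipschitz, and it is the action of a chord of prescribed Maslov
index. The rest is an induction on the number of intersection points of two
circles in a disc.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Link quasimorphisms}

Let $\omega$ be an area form of total area $1$ on $S^2$. A \emph{link}
$\underline L$ is a union of $k$ disjoint embedded circles. It is
\emph{monotone}, with constant $\lambda$, if for some $\eta\geq0$ each
component of $S^2\setminus\underline L$ with $\tau$ boundary circles has area
$\lambda-2\eta(\tau-1)$. To such a link, Cristofaro-Gardiner, Humili\`ere, Mak,
Seyfaddini and Smith \cite{CGHMSS} attach a spectral invariant
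$c_{\underline L}$. Its homogenisation $\mu_{\underline L}$ is a quasimorphism
on $\Ham(S^2)$. It is determined by $k$ and $\lambda$, and is written
$\mu_{k,\lambda}$.

Fix $\lambda\in[1/3,1/2)$. Let $L_0$ be the equator, and let $L_1$ and $L_2$ be
the parallels bounding caps of area $\lambda$ around the north and south poles.
The links $L_0\cup L_1\cup L_2$, $L_1\cup L_2$ and $L_0$ are monotone, and they
define $\mu_{3,\lambda}$, $\mu_{2,\lambda}$ and $\mu_{1,1/2}$. Buhovsky,
Feuerstein, Polterovich and Shelukhin \cite{BFPS} asked whether
\[r_\lambda:=3\mu_{3,\lambda}-2\mu_{2,\lambda}-\mu_{1,1/2}\]
is identically zero, having shown that it is zero on autonomous maps. Write
$\mathcal S(L_0)$ for the group of all $\varphi\in\Ham(S^2)$ with
$\varphi(L_0)=L_0$. Our aim is a simpler proof of the main result of \cite{ST}.

\begin{thm}[Serraille--Trifa]\label{thm:main}
If $\lambda\in[1/3,1/2)$ and $\varphi\in\mathcal S(L_0)$, then
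$r_\lambda(\varphi)=0$.
\end{thm}

Serraille and Trifa first reduce to maps supported in a hemisphere. They then
compare the Floer complexes of the links with two and three components. The
generators are easy to match. The difficulty lies in the differentials and
continuation maps, which they control with two neck-stretching arguments, a
transversality analysis and a signed count of holomorphic annuli.

We keep their first step, and show that matching the generators is enough. This
gives the following estimate, which holds before homogenisation.

\begin{thm}\label{thm:local}
Let $\underline L$ and $\underline L'$ be monotone links on $S^2$, with $k$ and
$k'$ components and the same constant $\lambda$. Suppose that an open disc $D$
of area at most $3\lambda/2$ contains a common component $L$ of the two links,
and meets no other component of either. Then every Hamiltonian $H$ compactly
supported in $D$ satisfies
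\[\bigl|k\,c_{\underline L}(H)-k'c_{\underline L'}(H)\bigr|
\leq\frac\lambda2\max(k,k').\]
\end{thm}

A hemisphere has area at most $3\lambda/2$ exactly when $\lambda\geq1/3$, so
this covers the range of Theorem \ref{thm:main}.

Here is the idea. Each point of $L\cap\varphi_H(L)$ has a \emph{reduced
action}, equal to its action minus $\lambda/2$ times its index. Up to a bounded
term, $k\,c_{\underline L}-k'c_{\underline L'}$ is the difference of two reduced
actions. We deform the circle $\varphi_H(L)$ so that all such differences are
multiplied by the same growing factor. If the two invariants start far apart,
they therefore move further apart. The deformation continues until a bigon
collapses. We then remove that bigon and conclude by induction.

\subsection{The equator conjecture and earlier work}

By a criterion of Khanevsky \cite{K}, Theorem \ref{thm:main} implies that if
some $r_\lambda$ is non-zero, then the space of equators has infinite Hofer
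diameter. This was the motivation of \cite{ST}. Polterovich and Shelukhin
\cite{PS} have since proved that the diameter is infinite, using braids and
Floer theory in $\Sym^4(S^2)$. Our proof uses no result of \cite{ST} or
\cite{PS}.

Several of our tools come from elsewhere. The reduced action is a Lagrangian
version of the augmented action of Ginzburg and G\"urel \cite{GG}. The removal
of a small bigon at small Hofer cost, with an induction on intersection points,
is due to Khanevsky \cite{K}; see also Dietzsch \cite{D}. Following a spectral
invariant along a deformation with known spectrum is a classical technique.
Humili\`ere, Le Roux and Seyfaddini \cite{HLS} used it to determine spectral
invariants of autonomous Hamiltonians on surfaces from their formal properties.
The ingredient we add is the deformation of Lemma \ref{lem:dilation}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} concerns pairs of circles in a disc. Section
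\ref{sec:link} contains the Floer theory that we need. Both theorems are proved
in Section \ref{sec:proof}, assuming two elementary lemmas whose proofs occupy
Section \ref{sec:deform}. Section \ref{sec:discussion} gives a consequence and
some comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Hamiltonians are smooth, compactly supported and defined for $t\in[0,1]$. We
write $\Phi^t_H$ for the flow of the vector field given by
$\omega(X_{H_t},\cdot)=-dH_t$, and we put $\varphi_H=\Phi_H^1$. The flow
$\Phi_H^t\Phi_G^t$ is generated by $(H\#G)_t=H_t+G_t\circ(\Phi^t_H)^{-1}$.
Continuity and density always refer to the norm
\[\|H\|=\int_0^1\max|H_t|\,dt.\]
The area of a set $R$ is written $|R|$.

Throughout the paper, $D$ is an open disc with
\[|D|=\lambda+\delta,\qquad 0<\delta\leq\lambda/2.\]
An embedded circle in $D$ is \emph{admissible} if it encloses area $\lambda$.
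We fix an admissible circle $L$.

\subsection{Bigons and the reduced action}

Any admissible circle $K$ meets $L$, since the discs they enclose can be
neither disjoint nor strictly nested. Suppose that they meet transversally, in
$2n$ points. These points cut $K$ into $2n$ open \emph{arcs}, with $n$ on each
side of $L$.

\begin{dfn}
A \textbf{bigon} is a closed disc in $D$, lying on one side of $L$, which is
bounded by an arc of $K$ and a segment of $L$. A \textbf{lune} is a bigon whose
interior is disjoint from $K$.
\end{dfn}

An arc inside $L$ bounds two bigons. An arc outside $L$ bounds exactly one,
which we call \emph{exterior}. Two exterior bigons are nested or disjoint, so a
minimal one is a lune. As the part of $D$ outside $L$ has area $\delta$,
\begin{equation}\label{eq:exterior}
|B|<\lambda/2\quad\text{for every exterior bigon }B.
\end{equation}

Call a Hamiltonian $H$ on $D$ \emph{transverse} if $K=\varphi_H(L)$ is
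transverse to $L$. Such Hamiltonians are dense. Each $x\in K\cap L$ is the
endpoint of a chord $x(t)$, that is, a trajectory of $H$ from $L$ to $L$. A
\emph{capping} $\widehat x$ is a half-disc bounded by this chord and a path in
$L$. It has an action
\[\mathcal A_H(\widehat x)=\int_0^1H_t(x(t))\,dt-\int\widehat x^{\,*}\omega\]
and a Maslov index $\ind(\widehat x)\in\Z$. We use homological conventions
\cite{LZ}. Thus a constant chord of a $C^2$-small autonomous Hamiltonian, with
its constant capping, has the Morse index of the corresponding critical point
on $L$. Gluing a disc $u\in\pi_2(D,L)$ to a capping lowers the action by
$\omega(u)$ and the index by the Maslov number of $u$.

The group $\pi_2(D,L)$ is generated by a disc of area $\lambda$ and Maslov
number $2$. Hence the \emph{reduced action}
\[a_H(x):=\mathcal A_H(\widehat x)-\frac\lambda2\ind(\widehat x)\]
does not depend on the capping.

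\begin{lemma}\label{lem:bigon}
If $x$ and $y$ are the corners of a bigon $B$, then
\[a_H(x)-a_H(y)=\pm\bigl(|B|-\lambda/2\bigr).\]
The sign depends only on whether the oriented boundary of $B$ runs along $L$
from $x$ to $y$ or from $y$ to $x$.
\end{lemma}

\begin{proof}
Parametrise $B$, preserving orientation, as a strip with boundary on $L$ and
$K$. Name the corners so that the strip goes from $x$ to $y$. Appending it to a
capping of $x$ gives a capping of $y$. The action drops by $|B|$, and the index
drops by the Viterbo--Maslov index of the strip. This index is $1$, because $B$
is embedded and has two convex corners (see \cite{dSRS}).
\end{proof}

\subsection{Isotopies of circles}

The \emph{area swept} by an isotopy of circles $(K_\tau)_{\tau\in[0,1]}$ with
velocity $v_\tau$ is $\int_0^1\int_{K_\tau}|\iota_{v_\tau}\omega|\,d\tau$. The
next lemma is standard.

\begin{lemma}\label{lem:extension}
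Let $(K_\tau)$ be a smooth isotopy of admissible circles with
$K_0=\varphi_H(L)$. There is a continuous path of Hamiltonians $H^\tau$ on $D$
such that $H^0=H$, $\varphi_{H^\tau}(L)=K_\tau$, and $\|H^1-H\|$ is at most the
area swept.
\end{lemma}

\begin{proof}
The enclosed area is constant, so $\iota_{v_\tau}\omega$ restricts on $K_\tau$
to an exact form $-dG_\tau$. Normalise $G_\tau$ to vanish at a smoothly varying
point of $K_\tau$. Then $\max|G_\tau|\leq\int_{K_\tau}|\iota_{v_\tau}\omega|$.
Using a tubular neighbourhood and a cut-off, extend $G_\tau$ to $D$ without
increasing this maximum. We get $\Phi_G^\tau(K_0)=K_\tau$. Put
$G^\tau_t=\tau\,G_{\tau t}\circ\varphi_H$ and $H^\tau=H\#G^\tau$. Then
$\varphi_{H^\tau}=\Phi_G^\tau\varphi_H$ and $\|H^1-H\|=\|G\|$.
\end{proof}

\section{Link spectral invariants}\label{sec:link}

\subsection{Definition and properties}

Let $\underline L$ be a monotone link on $S^2$ with $k$ components and
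parameters $\lambda$, $\eta$. We use the following properties, from
\cite[Theorem 1.13 and Section 7]{CGHMSS}.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P:lip}
$|c_{\underline L}(H)-c_{\underline L}(H')|\leq\|H-H'\|$.
\item\label{P:supp}
$c_{\underline L}(H)=0$ if $H$ is supported in $S^2\setminus\underline L$.
\item\label{P:qm}
The formula
\[\mu_{\underline L}(\varphi_H)=\lim_{m\to\infty}
\frac{c_{\underline L}(H^{\#m})}{m}-\int_0^1\!\!\int_{S^2}H_t\,\omega\,dt\]
defines a Hofer-Lipschitz homogeneous quasimorphism on $\Ham(S^2)$.
\end{enumerate}
Like every homogeneous quasimorphism, $\mu_{\underline L}$ is additive on
commuting elements.

We also need the outline of the definition \cite[Section 6]{CGHMSS}. The
product of the components of $\underline L$ is a Lagrangian torus
$\Sym\underline L$ in $\Sym^k(S^2)$. Outside an arbitrarily small neighbourhood
of the diagonal $\Delta$, the symplectic form is locally the product form, and
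$H$ induces the Hamiltonian $\sum_iH_t(x_i)$. The area of a disc or capping $u$
is replaced by $\omega(u)+\eta\,u\cdot\Delta$. For discs with boundary on
$\Sym\underline L$, this weighted area is $\lambda/2$ times the Maslov number
\cite[Lemma 4.21]{CGHMSS}. So here too, the reduced action
$\mathcal A-\frac\lambda2\ind$ of a chord does not depend on the capping.

When all chords are non-degenerate, the Floer complex is generated by capped
chords, and two cappings of a chord are identified if they have the same
action. The number $k\,c_{\underline L}(H)$ is the infimum of the action levels
of the cycles representing the unit.

\begin{lemma}\label{lem:graded}
If all chords are non-degenerate, then $k\,c_{\underline L}(H)$ is the action
of a capped chord of index $k$.
\end{lemma}

\begin{proof}
Two cappings of a chord have the same action if and only if they have the same
index. The index therefore defines a $\Z$-grading, with finitely many
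generators in each degree. As usual in monotone Floer theory \cite{LZ}, the
differential has degree $-1$ and the unit has degree
$k=\dim\Sym\underline L$. If a cycle represents the unit, so does its part of
degree $k$, whose action level is no larger. The infimum is thus taken over a
finite set of actions of generators of index $k$.
\end{proof}

\subsection{Hamiltonians supported in a disc}

\begin{prop}\label{prop:spectrum}
Suppose that $D\subset S^2$ contains the component $L$ of $\underline L$ and
meets no other component. For every transverse Hamiltonian $H$ on $D$, there
are $x\in L\cap\varphi_H(L)$ and $j\in\{1,\dots,k\}$ such that
\[k\,c_{\underline L}(H)=a_H(x)+j\lambda/2.\]
\end{prop}

\begin{proof}
Choose an open disc $D'$, relatively compact in $D$, which contains $L$ and the
support of $H$. Choose annuli $N_2,\dots,N_k$ around the other components, so
that $D',N_2,\dots,N_k$ have disjoint closures. Let $F$ be a function supported
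in these annuli which, near each of the other components, is the pull-back of a
Morse function on that circle.

For small $\varepsilon>0$, the chords of $H+\varepsilon F$ on
$\Sym\underline L$ are non-degenerate. Each is the product of a chord $x$ of
$H$ on $L$ with $k-1$ constant chords at critical points. Cap it by the product
of a capping in $D'$ with constant cappings. This capping lies in
$D'\times N_2\times\dots\times N_k$, away from $\Delta$. Action and index are
additive under products, and each constant chord has index $0$ or $1$. The
reduced action of the product chord is therefore
\[a_H(x)-i\lambda/2+O(\varepsilon),\qquad\text{with }0\leq i\leq k-1.\]
By Lemma \ref{lem:graded}, one of these numbers equals
$k\,c_{\underline L}(H+\varepsilon F)-k\lambda/2$. There are finitely many
pairs $(x,i)$, so we may let $\varepsilon\to0$ using \ref{P:lip}, and take
$j=k-i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

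\subsection{Reduction to a hemisphere}

This step is a variant of the reduction in \cite[Section 4.1]{ST}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:local}]
First let $H$ be compactly supported in an open hemisphere $D$. Then so is each
$H^{\#m}$. Since $|D|=1/2\leq3\lambda/2$, Theorem \ref{thm:local} applies to
the links $L_0\cup L_1\cup L_2$ and $L_1\cup L_2$. With \ref{P:supp}, it gives
\[\bigl|(3c_{L_0\cup L_1\cup L_2}-2c_{L_1\cup L_2}-c_{L_0})(H^{\#m})\bigr|
\leq3\lambda/2\quad\text{for all }m.\]
The integrals in \ref{P:qm} cancel because $3-2-1=0$. Hence
$r_\lambda(\varphi_H)=0$.

Now let $\varphi\in\mathcal S(L_0)$. By homogeneity we may replace $\varphi$ by
$\varphi^2$, and so assume that it preserves each hemisphere. We claim that
$\varphi=\varphi_H$ for some $H$ vanishing on $L_0$.

The orientation-preserving diffeomorphisms of a circle form a connected group,
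and so do the diffeomorphisms of a disc that fix a neighbourhood of its
boundary \cite{Sm}. Hence there is a smooth isotopy $g_t$ from $\id$ to
$\varphi$ which preserves each hemisphere. Write
$g_t^*\omega-\omega=d\beta_t$, with $\beta_t$ smooth in $t$ and
$\beta_0=\beta_1=0$. Stokes' formula gives $\int_{L_0}\beta_t=0$. After
subtracting exact forms, we may therefore assume that $\beta_t$ vanishes on
$TL_0$. Moser's vector fields for the segment from $\omega$ to $g_t^*\omega$
are then tangent to $L_0$. They produce diffeomorphisms $h_t$ preserving $L_0$,
with $h_t^*g_t^*\omega=\omega$ and $h_0=h_1=\id$. So $g_th_t$ is a Hamiltonian
isotopy from $\id$ to $\varphi$ which preserves $L_0$. At each time its
Hamiltonian is constant on $L_0$, and subtracting this constant proves the
claim.

Cutting off near $L_0$, we see that $H$ is a uniform limit of sums $H^N+H^S$,
with $H^N$ and $H^S$ compactly supported in the two open hemispheres. Their
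flows commute, so
\[r_\lambda(\varphi_{H^N+H^S})
=r_\lambda(\varphi_{H^N})+r_\lambda(\varphi_{H^S})=0.\]
Since $r_\lambda$ is Hofer-Lipschitz, $r_\lambda(\varphi)=0$.
\end{proof}

\subsection{Induction on the number of intersection points}

We state two lemmas about circles in $D$, to be proved in Section
\ref{sec:deform}. In both, $H$ is a transverse Hamiltonian on $D$, and
$K=\varphi_H(L)$ meets $L$ in $2n$ points.

\begin{lemma}[Dilation]\label{lem:dilation}
For every $\varepsilon>0$, there are $s_1\geq1$ and a continuous path
$(H^s)_{s\in[1,s_1]}$ of transverse Hamiltonians on $D$, with $H^1=H$, such
that:
\begin{enumerate}[label=(\roman*)]
\item $\varphi_{H^s}(L)\cap L=K\cap L$ for all $s$;
\item $a_{H^s}(x)-a_{H^s}(y)=s\,\bigl(a_H(x)-a_H(y)\bigr)$ for all
$x,y\in K\cap L$ and all $s$;
\item $\varphi_{H^{s_1}}(L)$ and $L$ form a lune of area less than
$\varepsilon$.
\end{enumerate}
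\end{lemma}

\begin{lemma}[Removal of a lune]\label{lem:removal}
Suppose that $n\geq2$, and that $K$ and $L$ form a lune of area less than
$\varepsilon$, where $\varepsilon<\delta/(n+1)$. Then there is a transverse
Hamiltonian $H'$ on $D$ such that $\|H'-H\|\leq2\varepsilon$ and
$\varphi_{H'}(L)$ meets $L$ in $2n-2$ points.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The disc bounded by $L$ in $D$ is a component of $S^2\setminus\underline L$, so
it has area $\lambda$. We are therefore in the setting of Section
\ref{sec:prelim}. Put
\[f=k\,c_{\underline L}-k'c_{\underline L'},\qquad
C=\frac\lambda2\bigl(\max(k,k')-1\bigr).\]
By \ref{P:lip}, $f$ is $(k+k')$-Lipschitz. By Proposition
\ref{prop:spectrum}, every transverse $H$ satisfies
\begin{equation}\label{eq:difference}
f(H)=a_H(x)-a_H(y)+v
\end{equation}
for some $x,y\in L\cap\varphi_H(L)$ and some $v$ in the finite set
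$\frac\lambda2\Z\cap[-C,C]$.

We must show that $|f(H)|\leq C+\lambda/2$. By density we may take $H$
transverse, and we argue by induction on the number $2n$ of points in
$L\cap\varphi_H(L)$.

If $n=1$, the two points are the corners of an exterior bigon. Their reduced
actions differ by less than $\lambda/2$, by Lemma \ref{lem:bigon} and
\eqref{eq:exterior}. The bound then follows from \eqref{eq:difference}.

Let $n\geq2$. There is nothing to prove if $|f(H)|\leq C$. Exchanging the two
links if necessary, we may assume that $f(H)>C$. Fix
$0<\varepsilon<\delta/(n+1)$, and let $H^s$ be the path of Lemma
\ref{lem:dilation}. By \eqref{eq:difference} and property (ii), the graph of the
continuous function $s\mapsto f(H^s)$ lies in a finite union of lines
\[s\longmapsto su+v,\qquad |v|\leq C.\]
This function is therefore piecewise affine, with each piece on one of these
lines. If $su+v>C$ at some $s\geq1$, then the slope $u$ is positive. As the
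function starts above $C$, it increases on the first piece, hence on the next,
and so on. Thus $f(H)\leq f(H^{s_1})$.

Apply Lemma \ref{lem:removal} to $H^{s_1}$ to obtain $H'$. The induction
hypothesis for $H'$ gives
\[f(H)\leq f(H^{s_1})\leq f(H')+2(k+k')\varepsilon
\leq C+\lambda/2+2(k+k')\varepsilon.\]
Letting $\varepsilon\to0$ completes the induction.
\end{proof}

\section{Deformations of a circle in a disc}\label{sec:deform}

We call the components of $D\setminus(K\cup L)$ \emph{regions}. Exactly one of
them, $R_\infty$, is not relatively compact in $D$. Every other region $R$ is a
polygon bounded by $m_R\geq1$ arcs of $K$ and $m_R$ segments of $L$. It is the
interior of a lune exactly when $m_R=1$.

\subsection{Proof of Lemma \ref{lem:dilation}}

We first prescribe the area of each region at time $s$, and then realise these
areas by Moser's method.

\medskip

\noindent\textbf{Choice of the areas.}
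For $R\neq R_\infty$, put $e(R)=1-m_R/2$; this is the Euler measure used in
Heegaard Floer theory. For $s\geq1$, define
\begin{equation}\label{eq:areas}
\alpha_R(s)=s\,|R|-(s-1)\,\lambda\,e(R).
\end{equation}
Define $\alpha_{R_\infty}(s)$ so that the sum over all regions is $|D|$. Note
that $\alpha_R(1)=|R|$ for every region.

The disc enclosed by $L$ is cut into $n+1$ regions, with $\sum m_R=2n$. So
$\sum e(R)=1$ over these regions. The same count holds for the disc enclosed by
$K$. A bigon whose interior contains $p$ arcs of $K$ is cut into $p+1$ regions,
with $\sum m_R=2p+1$, so there $\sum e(R)=1/2$. Summing \eqref{eq:areas}, we
find
\begin{align}
\sum_{R\text{ inside }L}\alpha_R(s)
&=\sum_{R\text{ inside }K}\alpha_R(s)=\lambda,\label{eq:discs}\\
\sum_{R\subset B}\alpha_R(s)-\frac\lambda2
&=s\Bigl(|B|-\frac\lambda2\Bigr)\quad\text{for every bigon }B.
\label{eq:bigons}
\end{align}

Only lunes can shrink. Indeed, if $R\neq R_\infty$ and $m_R\geq2$, then
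$e(R)\leq0$ and $\alpha_R$ is increasing. The complement of $R_\infty$ consists
of the disc enclosed by $L$ and the maximal exterior bigons. The prescribed
area of the disc is constant by \eqref{eq:discs}, and those of the exterior
bigons decrease by \eqref{eq:exterior} and \eqref{eq:bigons}. So
$\alpha_{R_\infty}$ is increasing too.

On the other hand, there is an exterior lune. By \eqref{eq:exterior} and
\eqref{eq:bigons}, its prescribed area reaches $0$ in finite time. Hence there
is a first time $s_*>1$ at which some $\alpha_R$ vanishes, and this $R$ is a
lune. Choose $s_1\in[1,s_*)$ with $\alpha_R(s_1)<\varepsilon$. All the
prescribed areas are positive on $[1,s_1]$.

\medskip

\noindent\textbf{Realisation of the areas.}
For each region choose a non-zero smooth function $\chi_R\colon D\to[0,1]$,
compactly supported in $R$, such that
$\int\chi_R\,\omega>|R|-\min_{[1,s_1]}\alpha_R$. For $s\in[1,s_1]$,
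\[\omega_s=\Bigl(1+\sum_R\frac{\alpha_R(s)-|R|}{\int\chi_R\,\omega}\,
\chi_R\Bigr)\omega\]
is then an area form that gives each region $R$ the area $\alpha_R(s)$.

The form $\omega_s-\omega$ is $s-1$ times a fixed form with compact support in
$D\setminus L$. By \eqref{eq:discs}, its integral over each of the two
components of $D\setminus L$ is zero. So it has a primitive with compact
support in $D\setminus L$. Moser's method gives an isotopy $g_s$, compactly
supported in $D\setminus L$, with $g_1=\id$ and $g_s^*\omega=\omega_s$.

The circles $K_s=g_s(K)$ coincide with $K$ near $L$, and
$|g_s(R)|=\alpha_R(s)$. They are admissible by \eqref{eq:discs}. After
reparametrising, Lemma \ref{lem:extension} provides a continuous path $H^s$
with $H^1=H$ and $\varphi_{H^s}(L)=K_s$. Properties (i) and (iii) hold by
construction.

Finally, let $x$ and $y$ be the ends of an arc of $K$, and let $B$ be a bigon
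bounded by this arc. Then $g_s(B)$ is a bigon for $K_s$, with the same corners
and the same segment of $L$. Lemma \ref{lem:bigon} and \eqref{eq:bigons} give
(ii) for this pair. Summing along $K$ gives (ii) for all pairs. \qed

\subsection{Proof of Lemma \ref{lem:removal}}

This is a version of Khanevsky's move \cite{K}. We push $K$ across the lune,
and make up for the change of area elsewhere.

Let $B$ be the lune and $\gamma$ its arc. The side of $K$ opposite to $B$ has
area at least $\delta$, and $L$ cuts it into $n+1$ regions. One of them, $R$,
has area greater than $\varepsilon$. Its boundary contains an arc
$\gamma'\neq\gamma$ of $K$. Otherwise $R$, $\gamma$ and the interior of $B$
would make up a whole component of $D\setminus L$, whereas each component
contains $n\geq2$ arcs.

Choose a closed disc $P\subset R\cup\gamma'$, of area greater than
$\varepsilon$, which meets $\gamma'$ in a segment of $\partial P$. Then choose
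a thin disc neighbourhood $U$ of $B$, disjoint from $P$ and of area less than
$\varepsilon$, which meets each of $K$ and $L$ in a single interval.

Inside $U$, push $K$ across $B$ and slightly past $L$, so that the two corners
of $B$ disappear. We do this moving always towards the same side of $K$, so the
area swept is less than $|U|<\varepsilon$. Simultaneously, push $\gamma'$ into
$P$, again always towards the same side, sweeping area at the same rate. This
is possible because $|P|>\varepsilon$, and it creates no intersection with $L$.

The two pushes go into opposite sides of $K$, so the circle stays admissible.
The total area swept is less than $2\varepsilon$, and the final circle meets
$L$ transversally in $2n-2$ points. Lemma \ref{lem:extension} gives $H'$. \qed

\section{A consequence and some comments}\label{sec:discussion}

Theorem \ref{thm:local} also gives relations between link quasimorphisms with
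more components.

\begin{coro}
Let $k\geq k'\geq2$ and $1/(k'+1)\leq\lambda<1/2$. If $H$ is compactly
supported in the open polar cap of area
$\min\bigl\{\frac{3\lambda}2,\ \lambda+\frac{1-2\lambda}{k-1}\bigr\}$, then
\[k\,\mu_{k,\lambda}(\varphi_H)-k'\mu_{k',\lambda}(\varphi_H)
=(k'-k)\int_0^1\!\!\int_{S^2}H_t\,\omega\,dt.\]
\end{coro}

\begin{proof}
Represent both quasimorphisms by links of parallels. The second parallels bound
caps of areas $\lambda+\frac{1-2\lambda}{k-1}$ and
$\lambda+\frac{1-2\lambda}{k'-1}$. So our cap meets each link only in its first
parallel, which they share. Apply Theorem \ref{thm:local} to $H^{\#m}$ and use
\ref{P:qm}.
\end{proof}

\begin{rk}
Formula \eqref{eq:areas} was suggested by the curve shortening flow, under
which a right-angled planar polygon $R$ loses area at the rate $2\pi e(R)$. The
factor $s$ is the rescaling that keeps the enclosed area equal to $\lambda$.
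This analogy plays no part in the proof.
\end{rk}

Our argument does not decide whether $r_\lambda$ vanishes on all of
$\Ham(S^2)$. For a general Hamiltonian, one component of the link can be
carried across another. The chords are then no longer products, and Proposition
\ref{prop:spectrum} does not apply.

\begin{thebibliography}{CGHMSS22}

\bibitem[BFPS24]{BFPS}
L.~Buhovsky, B.~Feuerstein, L.~Polterovich and E.~Shelukhin,
\emph{A dichotomy for the Hofer growth of area preserving maps on the sphere
via symmetrization}, arXiv:2408.08854.

\bibitem[CGHMSS22]{CGHMSS}
D.~Cristofaro-Gardiner, V.~Humili\`ere, C.~Y.~Mak, S.~Seyfaddini and I.~Smith,
\emph{Quantitative Heegaard Floer cohomology and the Calabi invariant},
Forum Math. Pi \textbf{10} (2022), e27.

\bibitem[Die23]{D}
P.~Dietzsch, \emph{Bounding the Lagrangian Hofer metric via barcodes},
arXiv:2304.05628.

\bibitem[dSRS14]{dSRS}
V.~de Silva, J.~Robbin and D.~Salamon, \emph{Combinatorial Floer homology},
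Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1080.

\bibitem[GG09]{GG}
V.~Ginzburg and B.~G\"urel, \emph{Action and index spectra and periodic orbits
in Hamiltonian dynamics}, Geom. Topol. \textbf{13} (2009), 2745--2805.

\bibitem[HLS16]{HLS}
V.~Humili\`ere, F.~Le Roux and S.~Seyfaddini, \emph{Towards a dynamical
interpretation of Hamiltonian spectral invariants on surfaces},
Geom. Topol. \textbf{20} (2016), 2253--2334.

\bibitem[Kha09]{K}
M.~Khanevsky, \emph{Hofer's metric on the space of diameters},
J. Topol. Anal. \textbf{1} (2009), 407--416.

\bibitem[LZ18]{LZ}
R.~Leclercq and F.~Zapolsky, \emph{Spectral invariants for monotone
Lagrangians}, J. Topol. Anal. \textbf{10} (2018), 627--700.

\bibitem[PS26]{PS}
L.~Polterovich and E.~Shelukhin, \emph{The space of equators has infinite
Hofer's diameter}, arXiv:2610.31940.

\bibitem[Sma59]{Sm}
S.~Smale, \emph{Diffeomorphisms of the $2$-sphere},
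Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[ST25]{ST}
B.~Serraille and I.~Trifa, \emph{On link quasimorphisms on the sphere and the
equator conjecture}, arXiv:2509.14996.

\end{thebibliography}

\end{document}
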